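\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\fL}{\mathfrak L}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mtrop}{\mathcal M^{\mathsf{trop}}_{g,n}}
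\newcommand{\hG}{\widehat\Gamma}
\newcommand{\hS}{\widehat S}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\step}[1]{\smallskip\noindent{\sc #1}}

\title{Logarithmic double ramification relations and the $3$-spin ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Logarithmic double ramification cycles produce tautological relations in three ways: the formula for the cycle vanishes above degree $g$, its degree $g$ part is independent of the stability condition, and products of $r$ cycles are invariant under $\mathrm{GL}_r(\ZZ)$. We prove that all three families, multiplied by arbitrary piecewise polynomials, are consequences of Pixton's $3$-spin relations. We prove the same for the twisted double ramification relations, a case not covered by the work of Clader--Janda. The proofs are combinatorial. They treat Pixton's formula as a linear functional supported on the flows of a graph, and bound the number of derivatives that it takes in the normal directions.
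\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A tautological relation is an element of the strata algebra $\sS_{g,n}$ whose image in the Chow ring of $\Mbar_{g,n}$ is zero. The $3$-spin relations form an explicit ideal $\cP_{g,n}\subset\sS_{g,n}$ of such relations~\cite{Jan,PPZ}, and Pixton conjectured that there are no others. A further relation has now been found in the cohomology of $\Mbar_{2,14}$, and a counterexample in Chow has been announced in very large genus~\cite{CKPPPS,OAI}. When a geometric construction produces relations, one can therefore no longer presume that they lie in $\cP_{g,n}$. In this article we decide the question for the relations that Holmes--Molcho--Pandharipande--Pixton--Schmitt obtained from logarithmic double ramification cycles~\cite{HMPPS}.

\subsection{Double ramification relations} Let $A=(a_1,\ldots,a_n)$ be a vector of integers with sum $k(2g-2+n)$, for an integer $k$. Pixton's formula defines an element $\sP_{g,A}$ of $\sS_{g,n}$ of mixed degree, whose degree $g$ part represents the double ramification cycle~\cite{BHPSS,JPPZ}. Clader--Janda proved that the parts $[\sP_{g,A}]_d$ of degree $d>g$ are relations. For $k=0$ they showed that these relations lie in $\cP_{g,n}$, and they noted that their argument does not apply to other values of $k$, see~\cite[Section~6]{CJ}. We first remove this restriction.

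\begin{mainthm}\label{thm:A}
For every $k$ and every $d>g$, the element $[\sP_{g,A}]_d$ lies in $\cP_{g,n}$.
\end{mainthm}

\subsection{Logarithmic relations} The logarithmic formula is written in the graded ring
\[
\cA=\mathsf{PP}(\Mtrop)[\kappa_1,\psi_1,\ldots,\psi_n],
\]
where $\mathsf{PP}(\Mtrop)$ is the ring of piecewise polynomials on the moduli space of tropical curves and the other generators are formal variables. This ring maps to the logarithmic Chow ring of $\Mbar_{g,n}$. Pushforward to the ordinary Chow ring lifts to a linear map $p\colon\cA\to\sS_{g,n}$, which is not multiplicative. A single logarithmic relation $x$ therefore gives a whole collection of ordinary relations $p(fx)$, for $f$ in $\cA$.

In Section~\ref{sec:ideal} we define an ideal $\cJ\subset\cA$. Its generators are obtained by placing \emph{ordinary} double ramification relations on a boundary stratum, multiplying by a piecewise polynomial, and pushing forward from the stratum. Theorem~\ref{thm:A} implies that $p(\cJ)\subset\cP_{g,n}$.

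A nondegenerate stability condition $\theta$ for line bundles determines a logarithmic version $\sP^\theta_A$ of Pixton's formula. Write $\DR^\theta(A)\in\cA$ for its degree $g$ part. When $\theta$ is small, this element represents the logarithmic double ramification cycle~\cite[Theorem~B]{HMPPS}. Three families of relations are deduced in~\cite[Theorem~C and Section~9.2]{HMPPS}, and our main result treats all of them.

\begin{mainthm}\label{thm:B}
The following elements of $\cA$ lie in $\cJ$.
\begin{enumerate}[(i)]
\item The parts $[\sP^\theta_A]_d$, for $\theta$ nondegenerate and $d>g$.
\item The differences $\DR^\theta(A)-\DR^{\theta'}(A)$, for $\theta$ and $\theta'$ small and nondegenerate.
\item The differences $\prod_{i=1}^r\DR^\theta(A_i)-\prod_{i=1}^r\DR^\theta(A'_i)$, for $\theta$ small and nondegenerate, and tuples $(A_i)$ and $(A_i')$ related by an element of $\mathrm{GL}_r(\ZZ)$.
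\end{enumerate}
In particular, if $x$ is any of these elements and $f\in\cA$, then $p(fx)$ lies in the $3$-spin ideal.
\end{mainthm}

\subsection{Relations on the double ramification locus} Part (iii) is deduced from a result about the annihilator of the cycle. The stability condition selects a piecewise linear function on every tropical curve. Let $\alpha_i$ be its value at the vertex carrying the $i^{\mathrm{th}}$ marking.

\begin{mainthm}\label{thm:C}
Let $\theta$ be small and nondegenerate. The product $f\cdot\DR^\theta(A)$ lies in $\cJ$ in each of the following cases.
\begin{enumerate}[(i)]
\item The element $f$ is a piecewise polynomial that vanishes on the tropical double ramification locus of $A$.
\item The element $f$ is $(a_i\psi_i+\alpha_i)-(a_j\psi_j+\alpha_j)$ for two markings $i$ and $j$.
\end{enumerate}
\end{mainthm}

The second relation is a logarithmic form of the splitting formula for $\psi$ classes~\cite{BSSZ,CSS,Sp25}. As an application, the formula of Ranganathan--Urundolil Kumaran for the logarithmic Gromov--Witten cycles of toric pairs~\cite{RUK} is independent of its auxiliary choices already modulo $\cJ$, see Section~\ref{sec:toric}.

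\subsection{Overview} The geometric proofs of these relations take place on the Picard stack, or use the support of a virtual class. They give no information about membership in a given ideal of the strata algebra. We instead prove identities of piecewise polynomial functions.

\subsubsection{Counting derivatives} On the cone of a graph $\Gamma$, Pixton's formula is obtained by applying a linear functional $Z_\Gamma$ to the Gaussian $\exp(-\frac12\sum\ell_ew_e^2)$. The functional is supported on the affine space of flows, and takes at most $h(\Gamma)$ derivatives normal to that space, where $h(\Gamma)$ is the first Betti number. We show that any compatible family of functionals with this bound expands as a sum over graphs $\Gamma_0$. Each term is a product of ordinary Pixton classes at the vertices of $\Gamma_0$, with a coefficient of degree at most $h(\Gamma_0)$. The vertex genera add up to $g-h(\Gamma_0)$, so each term of degree greater than $g$ contains an ordinary relation.

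\subsubsection{The critical degree} For relations in degree $g$ the bound must be improved by one. The leading term of $Z_\Gamma$ is a finite sum over flows. If the multidegree is small, we show that each of these flows vanishes on some edge. The derivative of the Gaussian along that edge also vanishes, and this saves the required degree.

\subsection{Broader context} The closest earlier result is the theorem of Clader--Janda, which we use as an input. Pandharipande--Ranganathan--Schmitt--Spelier lifted Pixton's conjecture to the logarithmic tautological ring~\cite{PRSS}. In their language, the generators of $\cJ$ are logarithmic strata classes decorated by $3$-spin relations, so Theorem~\ref{thm:B} confirms what the lifted conjecture predicts for these three families. We make no claim about other relations in that ring.

The invariance in Theorem~\ref{thm:B}(iii) was established in the logarithmic Chow ring in~\cite{HPS,HS,MR}. Our expression for $Z_\Gamma$ is a version of Zagier's spanning tree formula~\cite{Pix}, and we include a short proof of it. We compute its leading term by expanding rational functions in a generic direction, as in the Lawrence--Varchenko formula for lattice points. The use of small multidegrees to exclude acyclic flows comes from~\cite{HMPPS}.

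\subsection{User's guide} Section~\ref{sec:formula} fixes the formulas, defines $\cJ$, and proves Theorem~\ref{thm:A}. Section~\ref{sec:functionals} concerns only graphs, and contains the two expansions described above. Section~\ref{sec:main} applies them to families of tropical curves and proves Theorems~\ref{thm:B} and~\ref{thm:C}.

We use rational coefficients and assume $n\geq1$. Decorations that exceed the dimension of a vertex are zero in the strata algebra. We need two facts about the ideals $\cP_{g,n}$. They are closed under pushforward along gluing and forgetful maps, see~\cite[Section~7.1]{CKPPPS}. They also contain $[\sP_{g,A}]_d$ whenever $k=0$ and $d>g$, see~\cite[Section~6]{CJ}.

\section{Pixton's formula and its twists}\label{sec:formula}

\subsection{Graphs and flows} Graphs are finite and connected, with vertex set $V$ and edge set $E$. We orient the edges for the sake of notation. Reversing $e$ changes the signs of the coordinates $w_e$ and $z_e$ below. For $w\in\QQ^E$, let $\dv w(v)$ be the total flow out of $v$. For a function $\nu$ on $V$, let $(d\nu)_e$ be its value at the tail of $e$ minus its value at the head. Thus $\langle d\nu,w\rangle=\langle\nu,\dv w\rangle$.

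A \emph{divisor} is a function $\delta\colon V\to\ZZ$ of total degree $0$. Its space of \emph{flows} is
\[
W(\Gamma)=\{w\in\QQ^E:\dv w=\delta\}.
\]
Integer flows are Zariski dense in this affine space. A \emph{circulation} is a vector of divergence $0$.

Given $S\subset E$, let $\Gamma_S$ be the graph obtained by contracting the edges outside $S$, with the induced divisor. Each vertex $v$ of $\Gamma_S$ corresponds to a connected component $\Gamma_v$ of $\Gamma\smallsetminus S$, and
\begin{equation}\label{eq:betti}
h(\Gamma)=h(\Gamma_S)+\sum_vh(\Gamma_v).
\end{equation}
For $w\in W(\Gamma_S)$, extended by zero to $E$, let $\delta_v(w)$ be the restriction of $\delta-\dv w$ to $\Gamma_v$.

\begin{definition}
A divisor is \emph{small} if it equals $\dv\varepsilon$ for a real vector with $|\varepsilon_e|<1$ for all $e$.
\end{definition}

Smallness is preserved by contracting and by subdividing edges.

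\subsection{Pixton's formula} Write $e^+$ and $e^-$ for the half-edges at the tail and head of $e$. A \emph{weighting modulo $r$} is a function $\omega$ from half-edges to $\{0,\ldots,r-1\}$ whose values add up, modulo $r$, to $0$ along each edge and to $\delta(v)$ at each vertex $v$. For any polynomial $Q$, the sum of $Q(\omega)$ over all weightings agrees for large $r$ with a polynomial in $r$ divisible by $r^{h(\Gamma)}$, see~\cite[Proposition~$3''$]{JPPZ}. The statement there is for stable graphs, and ours reduces to it by adding legs. Let $\operatorname{ct}(Q)$ be the coefficient of $r^{h(\Gamma)}$, and set
\[
F_{\Gamma,\delta}=\operatorname{ct}\Big(\exp\big(\tfrac12\textstyle\sum_e\ell_e\,\omega(e^+)\omega(e^-)\big)\Big)\in\QQ[[\ell_e:e\in E]].
\]
The following properties are immediate. Setting $\ell_e=0$ contracts $e$. The series is unchanged by replacing $\delta$ with $-\delta$, or by dividing an edge at a new vertex of degree $0$. If $e$ is a bridge, its flow $w_e$ is determined by $\delta$, and $F_{\Gamma,\delta}=\exp(-\ell_ew_e^2/2)F_{\Gamma/e,\delta}$.

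The coefficients of $F_{\Gamma,\delta}$ are polynomials in $\delta$, by~\cite{Pix,Sp24} or by Proposition~\ref{prop:tree} below. We use this to define the series for rational $\delta$. For $S\subset E$ and $w\in W(\Gamma_S)$, put
\begin{equation}\label{eq:cut}
F_{\Gamma,S}(w)=\exp\Big(-\tfrac12\sum_{e\in S}\ell_ew_e^2\Big)\prod_vF_{\Gamma_v,\delta_v(w)}.
\end{equation}
In each degree, this is a polynomial function of $w$.

A piecewise polynomial on $\Mtrop$ is a family of continuous piecewise polynomials $f_\Gamma$ on the cones $\sigma_\Gamma=\RR_{\geq0}^E$, indexed by stable graphs and compatible with their morphisms. It is \emph{strict} if each $f_\Gamma$ is a polynomial. In that case let $f^\circ_\Gamma$ be the sum of the terms of $f_\Gamma$ that are divisible by $\prod_e\ell_e$, divided by this product. The rule
\begin{equation}\label{eq:strata}
f\longmapsto\sum_\Gamma\frac1{|\Aut\Gamma|}\,\xi_{\Gamma\star}\Big(f_\Gamma^\circ\big|_{\ell_e=-\psi_{e^+}-\psi_{e^-}}\Big)
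\end{equation}
is a ring homomorphism to $\sS_{g,n}$, by the excess intersection formula that defines the product there. Compare~\cite[Section~6]{HMPPS}. We extend it linearly over $\kappa_1$ and the $\psi_i$.

The vector $A$ determines a divisor on each stable graph and an element of $\cA$:
\[
\delta_A(v)=k\big(2g(v)-2+n(v)\big)-\sum_{i\text{ at }v}a_i,\qquad\eta_A=k^2\kappa_1-\sum_ia_i^2\psi_i.
\]
Pixton's class $\sP_{g,A}$ is the image of $\exp(-\eta_A/2)F_{\Gamma,\delta_A}$ under~\eqref{eq:strata}.

\subsection{Proof of Theorem~\ref{thm:A}} The class $\sP_{g,A}$ is a polynomial in the independent variables $k,a_2,\ldots,a_n$. Let $\pi$ forget the last of $n+1$ markings, and put
\[
A(b)=(a_1-b,a_2,\ldots,a_n,k+b).
\]
This vector has the same value of $k$ as $A$, for every $b$. We claim that
\begin{equation}\label{eq:dk}
\frac{\partial}{\partial k}\sP_{g,A}=-\pi_\star\Big(\psi_{n+1}\cdot\frac{d}{db}\Big|_{b=0}\sP_{g,A(b)}\Big).
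\end{equation}

Multiplication by $\psi_{n+1}$ kills the graphs in which the last marking lies on a trivalent vertex of genus $0$. The remaining graphs are the pairs $(\Gamma,v)$, where $\Gamma$ has type $(g,n)$ and $v$ receives the marking. The divisor on such a graph is $\delta_A+b(v_1-v)$, where $v_1$ carries the first marking. At the vertex $v$, we use the rules $\kappa_1=\pi^\star\kappa_1+\psi_{n+1}$ and $\pi_\star\psi_{n+1}^{m+1}=\kappa_m$, together with $\psi_{n+1}\psi=\psi_{n+1}\pi^\star\psi$ for the other cotangent classes. They show that the pushforward in~\eqref{eq:dk} is the image under~\eqref{eq:strata} of
\[
e^{-\eta_A/2}\sum_v\Big(k\kappa_1(v)+\kappa_0(v)\big(-a_1\psi_1+\partial_{v_1-v}\big)\Big)F_{\Gamma,\delta_A}.
\]
Here $\partial_{v_1-v}$ is a directional derivative in $\delta$, and $\kappa_0(v)=2g(v)-2+n(v)$. On the other hand,
\[
\frac{\partial a_1}{\partial k}=\sum_v\kappa_0(v),\qquad\frac{\partial\delta_A}{\partial k}=\sum_v\kappa_0(v)(v-v_1).
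\]
The previous expression is therefore the negative of the derivative of $e^{-\eta_A/2}F_{\Gamma,\delta_A}$, which proves~\eqref{eq:dk}.

Fix $d>g$, and regard $[\sP_{g,A}]_d$ as a polynomial with values in $\sS_{g,n}/\cP_{g,n}$. By Clader--Janda it is divisible by $k$. Suppose it is divisible by $k^N$ for all $n$. By~\eqref{eq:dk} the same holds for its derivative in $k$, so the polynomial is divisible by $k^{N+1}$. By induction it is zero. \qed

\subsection{Twists and stability conditions}\label{sec:twists} Let $\alpha$ be a continuous piecewise linear function with integer slopes on a metric graph $(\Gamma,\ell)$, and let $\delta$ be a divisor on $\Gamma$. Choose a subdivision $\hG$ on whose edges $\alpha$ is linear. We call these edges \emph{segments}. Define the slopes $s$ by $(d\alpha)_{\hat e}=s_{\hat e}\ell_{\hat e}$, and set
\[
\delta^\alpha=\delta-\dv s,\qquad\fL=\langle\alpha,\delta+\delta^\alpha\rangle,\qquad F^\alpha_{\Gamma,\delta}=e^{-\fL/2}F_{\hG,\delta^\alpha}.
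\]
For any flow $w\in W(\Gamma)$, viewed as a flow on $\hG$, we have
\begin{equation}\label{eq:L}
\fL=\sum_{\hat e}\ell_{\hat e}\big(w_{\hat e}^2-(w_{\hat e}-s_{\hat e})^2\big).
\end{equation}
The series $F^\alpha_{\Gamma,\delta}$ is unchanged by refining $\hG$ or by adding a constant to $\alpha$.

\begin{definition}
A \emph{twist} is a choice of such a function, up to constants, on every stable tropical curve, compatibly with isomorphisms. We require a subdivision of $\Mtrop$ on whose cones $\hG$ and $s$ are constant and the lengths of segments are linear, such that passing to a face contracts the segments of length $0$.
\end{definition}

The pairs $L=(A,\alpha)$, with $\alpha$ a twist, form a group. We write $\delta_L=\delta_A^\alpha$ and
\[
\sP(L)=e^{-\eta_A/2}F^\alpha_{\Gamma,\delta_A}=e^{-\langle L,L\rangle/2}F_{\hG,\delta_L}.
\]
Here $\langle L,L\rangle=\eta_A+\fL$ is a quadratic form in $L$ with values in $\cA$, and $\langle L,L'\rangle$ denotes the associated symmetric bilinear form. The homogeneous parts of $\sP(L)$ lie in $\cA$. We call $L$ \emph{small} if $\delta_L$ is small on every cone.

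We recall what is needed about stability~\cite{AP,HMPPS,KP}. A \emph{stability condition} $\theta$ assigns to each stable graph a rational function on its vertices, of total degree $0$, compatibly with contractions. We extend it by zero to subdivisions. For a set $U$ of vertices, let $\operatorname{val}(U)$ be the number of edges joining $U$ to its complement. We call a divisor \emph{$\theta$-semistable} if
\[
|\delta(U)-\theta(U)|\leq\tfrac12\operatorname{val}(U)\quad\text{for all }U.
\]
By the max-flow min-cut theorem, this is equivalent to $\delta=\theta+\dv\varepsilon$ with all $|\varepsilon_e|\leq\frac12$. The condition $\theta$ is \emph{small} if $|\theta(U)|<\frac12\operatorname{val}(U)$ for all nonempty proper subsets $U$ in every stable graph. In that case $\theta=\dv\varepsilon'$ with all $|\varepsilon_e'|<\frac12$, so every $\theta$-semistable divisor is small.

The \emph{nondegenerate} conditions form the complement of a locally finite hyperplane arrangement, which is invariant under $\theta\mapsto-\theta$. For nondegenerate $\theta$, the divisor $\delta_A$ is linearly equivalent on each tropical curve to a unique $\theta$-stable divisor, and stable divisors are semistable. The functions realizing these equivalences form a twist $\alpha_A^\theta$, which depends only on the chamber of $\theta$. The formula of~\cite[Section~1.7]{HMPPS} is
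\[
\sP^\theta_A=\sP(A,\alpha^\theta_A).
\]
The \emph{tropical double ramification locus} of $A$ is the set of tropical curves on which $\delta_A$ is principal. If $\theta$ is also small then the zero divisor is stable, so this is the locus where the stable representative vanishes.

\subsection{The ideal}\label{sec:ideal} Fix a stable graph $\Gamma_0$. For a contraction $c\colon\Gamma\to\Gamma_0$, let $S(c)\subset E(\Gamma)$ be the set of edges that are not contracted.

\begin{definition}
A \emph{cutoff} on $\Gamma_0$ is a family of piecewise polynomials $\varphi_c$ on the cones $\sigma_\Gamma$, indexed by contractions $c\colon\Gamma\to\Gamma_0$ and compatible with morphisms over $\Gamma_0$, such that $\varphi_c$ vanishes wherever an edge of $S(c)$ has length $0$. The ideal $\cJ\subset\cA$ is generated by the elements whose value on $\sigma_\Gamma$ is
\begin{equation}\label{eq:generator}
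\sum_{c\colon\Gamma\to\Gamma_0}\varphi_c\cdot\big[e^{-\eta_A/2}F_{\Gamma,S(c)}(w)\big]_d,
\end{equation}
where $\Gamma_0$ and $A$ are arbitrary, $\varphi$ is a cutoff, $w$ is an integer flow for $(\Gamma_0,\delta_A)$, and $d>g-h(\Gamma_0)$.
\end{definition}

Equivariant pushforward along toric modifications of affine space gives an operator from piecewise polynomials on $\sigma_\Gamma$ to polynomials~\cite{Bri}. It is linear over $\QQ[\ell]$, and commutes with permutations of the coordinates and with restriction to faces. The map $p\colon\cA\to\sS_{g,n}$ applies this operator on every cone and then applies~\eqref{eq:strata}.

\begin{proposition}\label{prop:push}
We have $p(\cJ)\subset\cP_{g,n}$.
\end{proposition}

\begin{proof}
The map $p$ is linear over $\kappa_1$ and the $\psi_i$, and a piecewise polynomial times a cutoff is a cutoff. So it is enough to treat~\eqref{eq:generator}. The second factor is a polynomial on each cone, so the pushforward operator acts only on $\varphi$. It turns $\varphi$ into a strict cutoff, which is divisible by $\prod_{e\in S(c)}\ell_e$.

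The vector $A$ and the outgoing values of $w$ give a vector $A_v$ at each vertex of $\Gamma_0$, with sum $k(2g(v)-2+n(v))$. A contraction onto $\Gamma_0$ amounts to a choice of stable graph at each vertex. Comparing~\eqref{eq:cut} with~\eqref{eq:strata}, we find that the image of the generator is
\[
\xi_{\Gamma_0\star}\Big(\gamma\cdot\Big[\bigotimes_v\sP_{g(v),A_v}\Big]_d\Big),
\]
where $\gamma$ is the class of the strict cutoff divided by $\prod_{e\in S(c)}\ell_e$. Since $d>\sum_vg(v)$, every term has a factor of degree greater than $g(v)$ at some vertex $v$. We conclude by Theorem~\ref{thm:A}.
\end{proof}

\section{Functionals on flows}\label{sec:functionals}

In this section graphs carry a divisor, but need not be stable. For $J\subset E$ we abbreviate $\prod_{e\in J}w_e$ to $w_J$, and similarly for $z_J$ and $\ell_J$. The \emph{Gaussian} is $G=\exp(-\frac12\sum_e\ell_ew_e^2)$, viewed as a power series in $\ell$.

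\subsection{The order of a functional} A \emph{functional} on $(\Gamma,\delta)$ is a linear map $H\mapsto Y[H]$ from $\QQ[w_e:e\in E]$ to $\QQ$. We identify it with the power series $Y(z)=Y[e^{z\cdot w}]$. Polynomials in $w$ act by $(H'Y)[H]=Y[H'H]$. Thus $w_e$ acts on series as $\partial/\partial z_e$, while $(z_eY)[H]=Y[\partial H/\partial w_e]$.

The ideal $I$ of $W(\Gamma)$ is generated by the affine functions
\[
x_\nu=\langle d\nu,w\rangle-\langle\nu,\delta\rangle,\qquad\nu\in\QQ^V.
\]

\begin{definition}
A functional has \emph{order at most $m$} if it vanishes on $I^{m+1}$. For negative $m$, this means that the functional is zero.
\end{definition}

By polarization, it is equivalent to ask that $x_\nu^{m+1}Y=0$ for all $\nu$. This can be tested with the identity
\begin{equation}\label{eq:translate}
e^{-t\langle\nu,\delta\rangle}Y(z+t\,d\nu)=\sum_{i\geq0}\frac{t^i}{i!}\,x_\nu^iY.
\end{equation}
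Multiplication by a polynomial in $w$ does not raise the order, and multiplication by $x_\nu$ lowers it. Multiplication by $z_e$ raises it by at most one.

\begin{lemma}\label{lem:divide}
If $e$ is not a loop and $z_eY$ has order at most $m$, then $Y$ has order at most $m-1$.
\end{lemma}

\begin{proof}
Choose a flow $w_0$ and a spanning tree $T$ containing $e$. Write $w-w_0$ as the sum of a circulation and a vector $y$ supported on $T$. The coordinates of $y$ generate $I$, and the dual coordinates are the $z_{e'}$ with $e'\in T$. A functional therefore has order at most $m$ exactly when its series, multiplied by $e^{-z\cdot w_0}$, is a polynomial of degree at most $m$ in these dual coordinates. One of them is $z_e$.
\end{proof}

\subsection{The spanning tree formula} For a spanning tree $T$, let $w_T$ be the unique flow supported on $T$. For $e\notin T$, let $C_{T,e}$ be the unique circulation supported on $T\cup\{e\}$ with value $1$ on $e$. Define
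\begin{equation}\label{eq:tree}
Z_{\Gamma,\delta}=\sum_Te^{z\cdot w_T}\prod_{e\notin T}\frac{z_e}2\coth\Big(\frac{z\cdot C_{T,e}}2\Big),\qquad\mathsf b(z)=\frac z2\coth\frac z2.
\end{equation}
The definition makes sense for rational $\delta$.

\begin{proposition}\label{prop:tree}
The function $Z_{\Gamma,\delta}$ is holomorphic at $z=0$, and its Taylor coefficients are polynomials in $\delta$. The resulting functional has the following properties.
\begin{enumerate}[(i)]
\item If $e$ is not a loop, setting $z_e=0$ gives $Z_{\Gamma/e,\delta}$. If $e$ is a loop, then $Z_{\Gamma,\delta}=\mathsf b(z_e)Z_{\Gamma/e,\delta}$.
\item It has order at most $h(\Gamma)$.
\item We have $Z_{\Gamma,\delta}[G]=F_{\Gamma,\delta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Near the origin, the terms of~\eqref{eq:tree} have simple poles along the hyperplanes $z\cdot C=0$, for circuits $C$. Fix $C$, and group the pairs $(T,e)$ with $C_{T,e}=\pm C$ according to the subgraph $T\cup\{e\}$. Within a group, $e$ runs over the edges of $C$. The vectors $w_T$ and $C_{T,e'}$, for $e'$ outside the subgraph, change only by multiples of $C$. The residue of the group is therefore a multiple of $\sum_eC_ez_e=z\cdot C$, and so it vanishes. This proves holomorphy. Polynomiality follows because $w_T$ is linear in $\delta$.

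For (i), note that if $e$ is not a loop then only the trees containing $e$ survive at $z_e=0$, while a loop lies in no tree. For (ii), note that $d\nu$ pairs to zero with circulations and to $\langle\nu,\delta\rangle$ with $w_T$. The left side of~\eqref{eq:translate} is thus obtained by replacing the $h(\Gamma)$ numerators $z_e$ in each term with $z_e+t(d\nu)_e$.

For (iii), let $\delta$ be integral and define a second functional by
\[
Z'_{\Gamma,\delta}[H]=2^{-|E|}\sum_u\operatorname{ct}\big(H(u)\big),
\]
where each $u_e$ is chosen to be either $\omega(e^+)$ or $-\omega(e^-)$. We have $\omega(e^+)\omega(e^-)=r\omega(e^\pm)-\omega(e^\pm)^2$, and multiples of $r$ do not affect $\operatorname{ct}$. Hence $Z'_{\Gamma,\delta}[G]=F_{\Gamma,\delta}$.

The functional $Z'$ satisfies (i). Indeed, contracting an edge that is not a loop gives a bijection on weightings, and a loop contributes the average of $z_e/(e^{z_e}-1)$ and $-z_e/(e^{-z_e}-1)$, which is $\mathsf b(z_e)$. It also satisfies (ii). For integral $\nu$, the values $x_\nu(u)$ are divisible by $r$. If $H\in I^{h(\Gamma)+1}$, the sum of $H(u)$ over weightings, divided by $r^{h(\Gamma)+1}$, is then a Laurent polynomial in $r$ whose values at large integers have bounded denominators. Such a Laurent polynomial is a polynomial, so $Z'[H]=0$.

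Suppose $Z\neq Z'$ on some graph, and choose one with the fewest edges. It has at least one edge. By (i) it has no loops, and $Z-Z'$ is divisible by $z_E$. Lemma~\ref{lem:divide} shows that the quotient has order at most $h(\Gamma)-|E|<0$, a contradiction.
\end{proof}

\subsection{Systems and their expansions} Fix a class of graphs with divisors, possibly with further decorations. Each graph has a set $D$ of \emph{frozen} edges, and the other edges are \emph{free}. We assume that the class is closed under contraction of free edges.

We now allow functionals with coefficients in $\mathsf{PP}(\sigma_\Gamma)$. Such a functional has \emph{weight at most $m$} if it is a finite sum of terms $\varphi\cdot Y$, where $\varphi$ is a homogeneous piecewise polynomial and $Y$ has order at most $m-\deg\varphi$.

\begin{definition}
A \emph{$j$-system} is a family of such functionals $Y_\Gamma$, compatible with isomorphisms, with the following properties.
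\begin{enumerate}[(S1)]
\item If $e$ is free and not a loop, then setting $\ell_e=z_e=0$ in $Y_\Gamma$ gives $Y_{\Gamma/e}$.
\item If $e$ is a free loop, then setting $\ell_e=0$ in $Y_\Gamma$ gives $\mathsf b(z_e)Y_{\Gamma/e}$.
\item The functional $Y_\Gamma$ has weight at most $h(\Gamma)+j$.
\end{enumerate}
\end{definition}

For example, $Z$ is a $0$-system.

\begin{proposition}\label{prop:expand}
Let $Y$ be a $j$-system. There are linear maps $\Lambda_\Gamma\colon\QQ[W(\Gamma)]\to\mathsf{PP}(\sigma_\Gamma)$, compatible with isomorphisms, such that
\[
Y_\Gamma[G]=\sum_{D\subset S\subset E}\Lambda_{\Gamma_S}\big[F_{\Gamma,S}\big].
\]
The values of $\Lambda_\Gamma$ have degree at most $h(\Gamma)+j$, and vanish wherever a free edge has length $0$.
\end{proposition}

\begin{proof}
Call a functional \emph{primitive} if it vanishes under each of the substitutions in (S1) and (S2).

\step{Step I. Primitive functionals.} Let $R$ be primitive of weight at most $m$, and let $\pi_e$ be the substitution $\ell_e=0$. For a set $J$ of free edges, apply $\pi_e$ to $R$ for all $e\in J$, and apply $1-\pi_e$ for the other free edges. The result is zero if $J$ contains a loop, and is divisible by $z_J$ otherwise. Summing over $J$, we obtain a canonical expression
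\[
R=\sum_Jz_JR_J,
\]
where $J$ contains no loops. The functional $R_J$ vanishes at $\ell_e=0$ for each free edge $e\notin J$. By Lemma~\ref{lem:divide}, it has weight at most $m-|J|$.

\step{Step II. Lifting.} Let $D\subset S\subset E$, and let $\rho\colon\QQ^S\to W(\Gamma_S)$ be the orthogonal projection. Write points of $\QQ^E$ as $(w,w')$ with $w\in\QQ^S$. A functional $X$ on $\Gamma_S$ induces a functional on $\Gamma$ by
\[
\widetilde X[H]=X\Big[w\mapsto\Big(\bigotimes_vZ_{\Gamma_v,\delta_v(\rho w)}\Big)\big[H(w,\cdot)\big]\Big].
\]
If $X$ has order at most $m$, then $\widetilde X$ has order at most $m+\sum_vh(\Gamma_v)$. To see this, write
\[
\dv(w,w')-\delta=\dv(w-\rho w,0)+\big(\dv(\rho w,w')-\delta\big).
\]
The entries of the first summand lie in the ideal of $W(\Gamma_S)$. For fixed $w$, each entry of the second lies in the ideal of flows of some $(\Gamma_v,\delta_v(\rho w))$. A product of more than $m+\sum_vh(\Gamma_v)$ such entries contains more than $m$ of the first kind, or more than $h(\Gamma_v)$ belonging to a single $v$. In either case $\widetilde X$ kills its multiples.

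For primitive $R$ on $\Gamma_S$, put $R^\Gamma=\sum_Jz_J\widetilde{R_J}$. If $R$ has weight at most $h(\Gamma_S)+j$, then $R^\Gamma$ has weight at most $h(\Gamma)+j$, by~\eqref{eq:betti}. For $e\notin S$, Proposition~\ref{prop:tree}(i) shows that $R^\Gamma$ and $R^{\Gamma/e}$ are related as in (S1) or (S2). For a free edge $e\in S$, the substitution in (S1) or (S2) kills $R^\Gamma$. Indeed, the terms with $e\notin J$ vanish at $\ell_e=0$. The terms with $e\in J$ are divisible by $z_e$, and they occur only if $e$ is not a loop.

Now define $R_\Gamma$, by induction on the number of free edges, through the equation
\begin{equation}\label{eq:triangular}
Y_\Gamma=\sum_{D\subset S\subset E}(R_{\Gamma_S})^\Gamma,
\end{equation}
in which the term $S=E$ is $R_\Gamma$ itself. The previous paragraph, together with~\eqref{eq:triangular} for the graphs $\Gamma/e$, shows that $R_\Gamma$ is primitive of weight at most $h(\Gamma)+j$.

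\step{Step III. Evaluation.} Let $R=R_{\Gamma_S}$ and $q=-\frac12\sum_{e\in S}\ell_e\big(w_e^2-(\rho w)_e^2\big)$. Since $\partial G/\partial w_e=-\ell_ew_eG$, Proposition~\ref{prop:tree}(iii) gives $R^\Gamma[G]=\Lambda_{\Gamma_S}[F_{\Gamma,S}]$, where
\[
\Lambda_{\Gamma_S}[H]=\sum_J(-1)^{|J|}\ell_J\cdot(w_JR_J)\big[e^q\,H(\rho w)\big].
\]
The function $q$ is linear in $\ell$, with coefficients in the ideal of $W(\Gamma_S)$. A functional of order at most $m$ therefore only sees the powers $q^i$ with $i\leq m$. The degree bound and the vanishing now follow from Step I.
\end{proof}

The factor $w_J$ in the last formula allows an improvement.

\begin{lemma}\label{lem:improve}
Let $Y$ be a $j$-system that does not depend on $\ell$. Suppose $w_{E\smallsetminus D}Y_\Gamma$ has order at most $h(\Gamma)+j-1$ for every $\Gamma$. Then there is a $(j-1)$-system $Y^\flat$, depending linearly on $Y$, with $Y^\flat_\Gamma[G]=Y_\Gamma[G]$.
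\end{lemma}

\begin{proof}
We keep the notation of the previous proof. The functionals $R_\Gamma$ do not depend on $\ell$. Thus $R_\Gamma=0$ if $\Gamma$ has a free loop, and otherwise $R_\Gamma=z_JX_\Gamma$ with $J=E\smallsetminus D$ and $X_\Gamma$ of order at most $h(\Gamma)+j-|J|$. In the first case we set $X_\Gamma=0$. We claim that $w_JX_\Gamma$ has order at most $h(\Gamma)+j-|J|-1$.

The operator $w_Jz_J-z_Jw_J$ is a sum of terms $z_{J'}w_{J'}$ with $J'\subsetneq J$, so it raises order by at most $|J|-1$. By Lemma~\ref{lem:divide}, the claim is therefore equivalent to the bound $h(\Gamma)+j-1$ on the order of $w_JR_\Gamma$. Assume the claim for each $\Gamma_S$ with $S\neq E$. Multiplication by $w_{S\smallsetminus D}$ commutes with $X\mapsto\widetilde X$, so the same commutation shows that $w_{S\smallsetminus D}(R_{\Gamma_S})^\Gamma$ has order at most $h(\Gamma)+j-1$. Multiplying~\eqref{eq:triangular} by $w_J$ and using the hypothesis proves the claim for $\Gamma$.

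The functional $R_\Gamma^\flat=(-1)^{|J|}\ell_Jw_JX_\Gamma$ is primitive of weight at most $h(\Gamma)+j-1$. Its lifts take the same values on $G$ as those of $R_\Gamma$. We take $Y^\flat_\Gamma=\sum_S(R^\flat_{\Gamma_S})^\Gamma$.
\end{proof}

\subsection{Small divisors} We verify the hypothesis of Lemma~\ref{lem:improve} in two situations. Both rest on the next computation.

\begin{lemma}\label{lem:symbol}
If $\delta$ is small and $E$ is nonempty, then $w_EZ_{\Gamma,\delta}$ has order at most $h(\Gamma)-1$.
\end{lemma}

\begin{proof}
For $Y=Z_{\Gamma,\delta}$, the coefficient of $t^{h(\Gamma)}$ in~\eqref{eq:translate} is
\[
\Sigma_\nu=\sum_Te^{z\cdot w_T}\prod_{e\notin T}\frac{(d\nu)_e}2\coth\Big(\frac{z\cdot C_{T,e}}2\Big).
\]
We must show that $w_E\Sigma_\nu=0$. Fix an integer flow $w_0$. Then $e^{-z\cdot w_0}\Sigma_\nu$ is a rational function on the torus with character lattice $H_1(\Gamma,\ZZ)$. Its poles lie on the divisors $e^{z\cdot C}=1$, for circuits $C$. These divisors are irreducible and contain the identity, where the function is holomorphic. It therefore has no poles, and $\Sigma_\nu=\sum c_we^{z\cdot w}$ is a finite sum over integer flows. It remains to show that $c_w=0$ when no coordinate of $w$ vanishes.

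Fix such a flow $w$, and write $\delta=\dv\varepsilon$ with $|\varepsilon_e|<1$. The circulation $y=w-\varepsilon$ has the same signs as $w$. Choose a generic real vector $\zeta$ with these signs, so that $\zeta\cdot y>0$. Expand each hyperbolic cotangent in nonnegative powers of $e^{z\cdot C'_{T,e}}$, where $C'_{T,e}=\pm C_{T,e}$ is chosen with $\zeta\cdot C'_{T,e}<0$.

Suppose $e^{z\cdot w}$ occurs in the expansion of the term for $T$. Since $w=w_T+\sum_{e\notin T}w_eC_{T,e}$, each vector $w_eC_{T,e}$ is a positive multiple of $C'_{T,e}$. But then $y=\sum_{e\notin T}y_eC_{T,e}$ satisfies $\zeta\cdot y\leq0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:drop}
Consider the class of graphs with a small divisor $\delta$ and a frozen set $D$ such that the induced divisor on $\Gamma_D$ is nonzero. There is a $(-1)$-system $Y$ on this class with $Y_\Gamma[G]=F_{\Gamma,\delta}$.
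\end{proposition}

\begin{proof}
First take the class of all graphs with a small divisor and a single frozen oriented edge $e$. On this class $w_eZ$ is a $0$-system. By Lemmas~\ref{lem:improve} and~\ref{lem:symbol}, it has the same values on $G$ as a $(-1)$-system $(w_eZ)^\flat$. This remains a system when more edges are frozen.

Now let $D$ be as in the statement. Regard the divisor on $\Gamma_D$ as a function on vertices, and let $\nu$ be its pullback to $\Gamma$. Then $d\nu$ is supported on $D$, and $\langle\nu,\delta\rangle$ is a nonzero sum of squares. We have
\[
\langle\nu,\delta\rangle Z=\sum_{e\in D}(d\nu)_e\,w_eZ-x_\nu Z.
\]
The function $x_\nu$ involves only frozen edges, so $x_\nu Z$ is a $(-1)$-system. Replace each $w_eZ$ by $(w_eZ)^\flat$ and divide by $\langle\nu,\delta\rangle$.
\end{proof}

\begin{proposition}\label{prop:derivative}
Consider the class of graphs with a small divisor $\delta$, an arbitrary second divisor $\delta'$, and no frozen edges. There is a $0$-system $Y$ on this class with
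\[
Y_\Gamma[G]=\frac d{dm}\Big|_{m=0}F_{\Gamma,\delta+m\delta'}.
\]
\end{proposition}

\begin{proof}
Let $\dot Z$ be the derivative of $Z_{\Gamma,\delta+m\delta'}$ at $m=0$. It satisfies (S1) and (S2). It is obtained by multiplying the term for $T$ in~\eqref{eq:tree} by $z\cdot w'_T$, where $w'_T$ is the flow for $\delta'$ supported on $T$. The left side of~\eqref{eq:translate} thus has degree at most $h(\Gamma)+1$ in $t$, with top coefficient $\langle\nu,\delta'\rangle\Sigma_\nu$. So $\dot Z$ is a $1$-system, and $w_E\dot Z$ has order at most $h(\Gamma)$ by the proof of Lemma~\ref{lem:symbol}. If $E$ is empty this holds because $\dot Z=0$. Apply Lemma~\ref{lem:improve}.
\end{proof}

\section{Logarithmic relations}\label{sec:main}

\subsection{Removing the subdivision} The series $F^\alpha_{\Gamma,\delta}$ is defined on $\hG$. We rewrite it using a functional on $\Gamma$. For an integer $s$, define rational numbers $m_i(s)$, almost all zero, by
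\[
\tfrac12(e^{sx}-1)\coth(x/2)=\sum_{i\in\ZZ}m_i(s)e^{ix}.
\]
Orient the segments of each edge along that edge, and set
\[
\mu_e(i)=\sum_{\hat e\subset e}m_i(s_{\hat e})(s_{\hat e}-i)\ell_{\hat e}.
\]
This is the integral over $e$ of a function of the slope of $\alpha$. Define
\begin{equation}\label{eq:Yalpha}
Y^\alpha_{\Gamma,\delta}=\sum_K\sum_{i\in\ZZ^K}\Big(\prod_{e\in K}\mu_e(i_e)e^{i_ez_e}\Big)\cdot\big(e^{x_\alpha}Z_{\Gamma\smallsetminus K,\,\delta-\dv i}\big).
\end{equation}
Here $K$ runs over the sets of edges whose removal leaves $\Gamma$ connected. The function $x_\alpha$ is formed on $(\Gamma\smallsetminus K,\delta-\dv i)$ from the values of $\alpha$ at the vertices.

\begin{lemma}\label{lem:untwist}
We have $F^\alpha_{\Gamma,\delta}=Y^\alpha_{\Gamma,\delta}[G]$.
\end{lemma}

\begin{proof}
We first work on $(\hG,\delta^\alpha)$. Since $\fL=2\langle\alpha,\delta^\alpha\rangle+\sum\ell_{\hat e}s_{\hat e}^2$, we have
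\[
e^{-\fL/2}G(w)=e^{x_\alpha(w)}G(w+s).
\]
So $F^\alpha_{\Gamma,\delta}$ is the value on $G$ of the functional $e^{z\cdot s}(e^{x_\alpha}Z_{\hG,\delta^\alpha})$.

Put $z_e=\sum_{\hat e\subset e}z_{\hat e}$. A spanning tree $\widehat T$ of $\hG$ consists of a spanning tree $T$ of $\Gamma$ and a choice of one omitted segment $\hat e$ in each edge $e\notin T$. We have $w_{\widehat T}+s=w_T+\sum_{e\notin T}s_{\hat e}C_{T,e}$. By~\eqref{eq:translate} and~\eqref{eq:tree}, our functional is
\[
\sum_Te^{z\cdot w_T}\prod_{e\notin T}\Big(\sum_{\hat e\subset e}(z_{\hat e}+s_{\hat e}\ell_{\hat e})\,e^{s_{\hat e}x}\,\tfrac12\coth(x/2)\Big)\Big|_{x=z\cdot C_{T,e}}.
\]
The factor attached to $e$ equals
\[
\big(z_e+(d\alpha)_e\big)\tfrac12\coth(x/2)+\sum_ie^{ix}\sum_{\hat e\subset e}m_i(s_{\hat e})(z_{\hat e}+s_{\hat e}\ell_{\hat e}).
\]
Expand the product, and let $K$ be the set of edges at which the second summand is chosen. Summing over the trees disjoint from $K$ gives~\eqref{eq:Yalpha}, except that $\mu_e(i)$ appears as $\sum_{\hat e}m_i(s_{\hat e})(z_{\hat e}+s_{\hat e}\ell_{\hat e})$.

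For $e\in K$, the resulting term differentiates at most once and then evaluates at $w_{\hat e}=i_e$ on all segments of $e$. On the Gaussian we may therefore replace $z_{\hat e}$ by $-i_e\ell_{\hat e}$, which recovers $\mu_e(i_e)$. The series then depends only on the sums $z_e$. This means that it restricts its argument to vectors that are constant along each edge, and there the Gaussians of $\hG$ and $\Gamma$ agree.
\end{proof}

\begin{example}
Take two parallel edges of length $t$, the divisor $\delta=(2,-2)$, and $s=1$ on both edges. Then $\delta^\alpha=0$ and $\fL=2t$, so the linear term of $F^\alpha_{\Gamma,\delta}$ is $-t-t/6$. In~\eqref{eq:Yalpha}, the empty set $K$ contributes $-t/6-2t$, and each of the two edges contributes $t/2$.
\end{example}

\subsection{A criterion for membership}\label{sec:criterion} Fix $A$ and a finite set of twists. A \emph{labelling} $\lambda$ of $\Gamma_S$ assigns one of these twists to each vertex. Let $F^\lambda_{\Gamma,S}(w)$ be given by~\eqref{eq:cut} for the divisor $\delta_A$, with the factor at $v$ replaced by $F^{\lambda(v)}_{\Gamma_v,\delta_v(w)}$. Here the twist is restricted to the subgraph $\Gamma_v$.

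\begin{proposition}\label{prop:criterion}
For each stable tropical curve, each $S\subset E$, and each labelling $\lambda$, let $\Lambda_{S,\lambda}$ be a linear form on $\QQ[W(\Gamma_S)]$, compatible with isomorphisms. Suppose that for every labelled graph $(\Gamma_0,\lambda)$ and every $H\in\QQ[W(\Gamma_0)]$, the functions $\Lambda_{S(c),\lambda}[H]$ form a cutoff on $\Gamma_0$ of degree at most $h(\Gamma_0)+j$. Then the parts of degree greater than $g+j$ of
\[
e^{-\eta_A/2}\sum_{S,\lambda}\Lambda_{S,\lambda}\big[F^\lambda_{\Gamma,S}\big]
\]
lie in $\cJ$.
\end{proposition}

\begin{proof}
\step{Step I. Interpolation.} Write the sum over $S$ as a sum over stable graphs $\Gamma_0$ and contractions $c\colon\Gamma\to\Gamma_0$, with factors $1/|\Aut\Gamma_0|$. In a given degree, only polynomials in $w$ of bounded degree appear. Such polynomials satisfy an interpolation formula $H=\sum_iH(w_i)H_i$, with finitely many integer flows $w_i$. It therefore suffices to show that
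\begin{equation}\label{eq:reduced}
\sum_c\varphi_c\cdot\big[e^{-\eta_A/2}F^\lambda_{\Gamma,S(c)}(w)\big]_d\in\cJ
\end{equation}
for a homogeneous cutoff $\varphi$, an integer flow $w$, and $d>g-h(\Gamma_0)$. If all the twists are zero, this is the definition of $\cJ$, so the proposition holds in that case.

\step{Step II. General twists.} Consider the class of contractions $c\colon\Gamma\to\Gamma_0$, with divisor $\delta_A$ and frozen set $S(c)$. Put
\[
Y_c=e^{z\cdot w}\prod_vY^{\lambda(v)}_{\Gamma_v,\delta_v(w)}.
\]
For a twist $\alpha$, the quantities $\mu_e(i)$ and $(d\alpha)_e$ are piecewise linear functions on $\sigma_\Gamma$ that vanish at $\ell_e=0$. Properties (S1) and (S2) therefore follow from~\eqref{eq:Yalpha} and Proposition~\ref{prop:tree}(i). Each factor $x_\alpha$ raises the degree by one and lowers the order. Hence the factor at $v$ has weight at most $|K|+h(\Gamma_v\smallsetminus K)=h(\Gamma_v)$. By~\eqref{eq:betti}, the family $Y$ is a $(-h(\Gamma_0))$-system.

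By Lemma~\ref{lem:untwist}, we have $Y_c[G]=F^\lambda_{\Gamma,S(c)}(w)$. Expand this using Proposition~\ref{prop:expand}, multiply by $\varphi_c$, and sum over $c$. The result is a sum of the kind in the statement, with all twists zero and with $j=\deg\varphi-h(\Gamma_0)$. Step I now gives~\eqref{eq:reduced}.
\end{proof}

We will apply the criterion to expansions on subdivided graphs. Let $\alpha$ be a function as in Section~\ref{sec:twists}, and give $\hG$ the divisor $\delta_A^\alpha$. Let $\hS$ be a set of segments, and let $S$ be the set of edges that contain one of them. Then $\hG_{\hS}$ is a subdivision of $\Gamma_S$. The two graphs have the same Betti number, and $w\mapsto w-s$ identifies their spaces of flows.

\begin{lemma}\label{lem:segments}
We have $e^{-\fL/2}F_{\hG,\hS}(w-s)=F^\alpha_{\Gamma,S}(w)$, where every vertex is labelled by $\alpha$.
\end{lemma}

\begin{proof}
A segment outside $\hS$ that lies in an edge of $S$ is a bridge in its component of $\hG\smallsetminus\hS$. Adding it to $\hS$ does not change the left side, so we may assume that $\hS$ contains all such segments. Extend $w$ to a flow on $\Gamma$ and use~\eqref{eq:L}. The terms of $\fL$ indexed by $\hS$ convert the Gaussian in $w-s$ to the Gaussian in $w$. The remaining terms are the functions $\fL$ of the graphs $\Gamma_v$.
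\end{proof}

\begin{remark}[Checking the cutoff condition]\label{rem:cutoff}
In each application, the forms $\Lambda_{S,\lambda}$ are defined on the cones of a subdivision as sums of terms, indexed by a set $\hS$ and possibly some further data. The indices for a face of a cone are naturally a subset of the indices for the cone, and we say that these \emph{persist} to the face. The term for a persisting index restricts to the corresponding term on the face, because the graph $\hG_{\hS}$ and its decorations do not change. No index persists to a face on which an edge of $S$ has length $0$. To obtain a cutoff, it is therefore enough to check that each term vanishes on the faces to which its index does not persist.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:C}} We prove a more general statement, which also contains Theorem~\ref{thm:B}(i).

\begin{theorem}\label{thm:general}
Let $L=(A,\alpha)$, with $\alpha$ any twist.
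\begin{enumerate}[(i)]
\item For $d>g$, we have $[\sP(L)]_d\in\cJ$.
\item If $L$ is small and $f$ is a piecewise polynomial that vanishes wherever $\delta_L=0$, then $f\cdot[\sP(L)]_g\in\cJ$.
\item If $L$ is small, then $\langle L,L'\rangle\cdot[\sP(L)]_g\in\cJ$ for every pair $L'$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), apply Proposition~\ref{prop:criterion} with $j=0$ and the single term $S=\varnothing$, with coefficient $1$.

For (ii), we may assume that $f$ is homogeneous. Refine the subdivision so that its cones are simplicial and $f$ is a polynomial on each of them. On a cone $\tau$, write $f=\sum_{\tau'}f_{\tau'}$, where $\tau'$ runs over the faces of $\tau$ and $f_{\tau'}$ collects the monomials that involve exactly the coordinates of the rays of $\tau'$. Let $D$ be the set of segments with nonzero length on $\tau'$. Then $\hG_D$ is the subdivided graph of $\tau'$, and its divisor is nonzero whenever $f_{\tau'}\neq0$. Propositions~\ref{prop:drop} and~\ref{prop:expand}, with frozen set $D$, and Lemma~\ref{lem:segments} give
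\[
f\cdot F^\alpha_{\Gamma,\delta_A}=\sum_{\tau'}\sum_{\hS\supset D}f_{\tau'}\cdot\Lambda_{\hG_{\hS}}\big[F^\alpha_{\Gamma,S}\big].
\]
The coefficients have degree at most $h(\Gamma_S)+\deg f-1$. An index $(\tau',\hS)$ fails to persist to a face only if the face does not contain $\tau'$, or if it contracts a segment of $\hS\smallsetminus D$. In the first case $f_{\tau'}$ vanishes there, and in the second case $\Lambda_{\hG_{\hS}}$ does. Proposition~\ref{prop:criterion} applies with $j=\deg f-1$, and we take the part of degree $g+\deg f$.

For (iii), choose common subdivisions for $L$ and $L'$. The element $[\sP(L+mL')]_{g+1}$ is a polynomial in $m$, and by (i) it lies in $\cJ$ for every integer $m$. Its linear coefficient therefore lies in $\cJ$. This coefficient is
\[
-\langle L,L'\rangle\cdot[\sP(L)]_g+\Big[e^{-\langle L,L\rangle/2}\,\frac d{dm}\Big|_{m=0}F_{\hG,\delta_L+m\delta_{L'}}\Big]_{g+1}.
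\]
Expand the derivative using Propositions~\ref{prop:derivative} and~\ref{prop:expand}, and apply Lemma~\ref{lem:segments}. The coefficient indexed by $\hS$ has degree at most $h(\Gamma_S)$ and vanishes when any segment of $\hS$ is contracted. By Proposition~\ref{prop:criterion} with $j=0$, the second summand lies in $\cJ$. Hence so does the first.
\end{proof}

If $\theta$ is small and nondegenerate, the pair $L=(A,\alpha^\theta_A)$ is small. Theorem~\ref{thm:C}(i) is then part (ii). If $L'=(A',0)$ and the entries of $A'$ have sum $0$, then
\[
\langle L,L'\rangle=-\sum_ia'_i(a_i\psi_i+\alpha_i),
\]
so Theorem~\ref{thm:C}(ii) follows from part (iii). \qed

\subsection{Proof of Theorem~\ref{thm:B}} Part (i) has been proved, and the final assertion follows from Proposition~\ref{prop:push}. The two remaining parts use the following comparison.

\begin{proposition}\label{prop:wall}
Let $\theta$ be small, and possibly degenerate. Let $\alpha$ and $\alpha'$ be twists such that $\delta_A^\alpha$ and $\delta_A^{\alpha'}$ are $\theta$-semistable on every tropical curve. Then
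\[
[\sP(A,\alpha')]_g-[\sP(A,\alpha)]_g\in\cJ.
\]
\end{proposition}

\begin{proof}
Put $\beta=\alpha'-\alpha$. On each tropical curve we pass from $\alpha$ to $\alpha'$ through the functions
\[
\alpha_u=\alpha+\min(\beta,u),\qquad u\in\RR.
\]

\step{Step I. The path is small.} On a common subdivision of the curve, write the two divisors as $\theta+\dv\varepsilon$ and $\theta+\dv\varepsilon'$, where $\varepsilon$ and $\varepsilon'$ are bounded by $\frac12$. Let $b$ be the vector of slopes of $\beta$. Then $b-\varepsilon+\varepsilon'$ is a circulation. Pairing it with $d\beta$ gives
\[
\sum_{\hat e}\ell_{\hat e}\,b_{\hat e}\,(b_{\hat e}-\varepsilon_{\hat e}+\varepsilon'_{\hat e})=0.
\]
Each summand is nonnegative, since $b_{\hat e}$ is an integer and $|\varepsilon_{\hat e}-\varepsilon'_{\hat e}|\leq1$. Thus $b_{\hat e}=\varepsilon_{\hat e}-\varepsilon'_{\hat e}=\pm1$ wherever $b_{\hat e}\neq0$. The slope $b^u$ of $\min(\beta,u)$ is either $0$ or $b$ at each point, so $\varepsilon-b^u$ is bounded by $\frac12$. The divisor of $\alpha_u$ is $\theta+\dv(\varepsilon-b^u)$, and is therefore small.

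\step{Step II. One interval.} Let $u_0<\cdots<u_m$ be the values of $\beta$ at the vertices. Refine the subdivision of $\Mtrop$ so that the ordering of the vertex values is constant on the interior of each cone. Divide the segments on which $\beta$ is not constant at all points where it takes one of these values.

Fix $i$ and let $u_{i-1}<u<u_i$. Each segment that crosses the level $u$ is cut there into two pieces, of lengths $u-u_{i-1}$ and $u_i-u$. Let $D$ be the set of these pieces, which is nonempty because the curve is connected. The divisor of $\alpha_u$ has value $\pm1$ at each new vertex, so it remains nonzero after contracting the segments outside $D$. The subdivided graph, its slopes, and the set $D$ do not depend on $u$. By Propositions~\ref{prop:drop} and~\ref{prop:expand} and Lemma~\ref{lem:segments},
\[
F^{\alpha_u}_{\Gamma,\delta_A}=\sum_{\hS\supset D}\Lambda_{i,\hS}(u)\big[F^{\alpha_u}_{\Gamma,S}\big].
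\]
The coefficients have degree at most $h(\Gamma_S)-1$, and they depend on $u$ only through the lengths of the pieces in $D$.

No component of $\Gamma\smallsetminus S$ meets the level $u$. Up to a constant, $\alpha_u$ equals $\alpha$ on the components above this level and $\alpha'$ on those below it. Thus $F^{\alpha_u}_{\Gamma,S}=F^\lambda_{\Gamma,S}$, for a labelling $\lambda$ by $\alpha$ and $\alpha'$ that is independent of $u$. By continuity, the formula also holds at the endpoints of the interval.

\step{Step III. Summation.} Adding over the intervals, we obtain
\[
F^{\alpha'}_{\Gamma,\delta_A}-F^\alpha_{\Gamma,\delta_A}=\sum_i\sum_{\hS}\big(\Lambda_{i,\hS}(u_i)-\Lambda_{i,\hS}(u_{i-1})\big)\big[F^\lambda_{\Gamma,S}\big].
\]
An index $(i,\hS)$ fails to persist to a face only if $u_i=u_{i-1}$ there, or if a segment of $\hS\smallsetminus D$ is contracted. In the first case the two coefficients are equal, and in the second they are both zero. Proposition~\ref{prop:criterion} applies with $j=-1$.
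\end{proof}

We now prove part (ii) of Theorem~\ref{thm:B}. Small stability conditions form a convex set, and the line segment from $\theta$ to $\theta'$ contains finitely many degenerate conditions. The twist is constant between consecutive ones. At each of them, the twists on both sides give divisors that are semistable for the degenerate condition, because the defining inequalities are closed. We apply Proposition~\ref{prop:wall} at each wall.

For part (iii), write $\DR=\DR^\theta$. The group $\mathrm{GL}_r(\ZZ)$ is generated by permutations, sign changes, and elementary matrices. It is therefore enough to prove that, modulo $\cJ$,
\[
\DR(-A)\equiv\DR(A),\qquad\DR(A)\DR(A+A')\equiv\DR(A)\DR(A').
\]

Let $L=(A,\alpha_A^\theta)$. We have $\sP(-L)=\sP(L)$, and the divisor of $-L$ is semistable for the small nondegenerate condition $-\theta$. Proposition~\ref{prop:wall} gives $\DR(A)\equiv\DR^{-\theta}(-A)$, and the first congruence follows from part (ii).

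Let $L'=(A',\alpha^\theta_{A'})$. On the tropical double ramification locus of $A$, the divisor of $L+L'$ equals that of $L'$, so it is $\theta$-stable. By uniqueness, $\alpha^\theta_{A+A'}=\alpha^\theta_A+\alpha^\theta_{A'}$ on this locus. The coefficients of
\[
\sP^\theta_{A+A'}-\exp\big(-\tfrac12\langle L,L+2L'\rangle\big)\,\sP(L'),
\]
as a series in $\kappa_1$ and the $\psi_i$, therefore vanish on the locus. By Theorem~\ref{thm:general}(ii), this difference annihilates $\DR(A)$ modulo $\cJ$. By Theorem~\ref{thm:general}(iii), the exponential acts as the identity on $\DR(A)$ modulo $\cJ$. The second congruence is the part of degree $2g$. \qed

\subsection{Toric Gromov--Witten cycles}\label{sec:toric} We end with an application. Let $A_1,\ldots,A_r$ be vectors with sum $0$, forming the rows of a matrix of contact orders for maps to an $r$-dimensional toric variety relative to its full boundary. By~\cite[Theorem~B]{RUK}, each primary logarithmic Gromov--Witten cycle is represented by
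\begin{equation}\label{eq:gw}
\gamma_{\mathsf{rub}}\cdot\DR^\theta(A_1)\cdots\DR^\theta(A_r)\in\cA.
\end{equation}
To construct $\gamma_{\mathsf{rub}}$, one starts from a Chow class on a smooth toric variety. The characters of this variety are, up to finite index, the tuples $(m_1,\ldots,m_n)$ of covectors with sum $0$ such that $m_i$ annihilates the $i^{\mathrm{th}}$ contact vector. One lifts the class to a piecewise polynomial, pulls it back to the intersection of the tropical double ramification loci of $A_1,\ldots,A_r$, and extends it to $\Mtrop$.

\begin{corollary}
Modulo $\cJ$, the element~\eqref{eq:gw} does not depend on the small nondegenerate condition $\theta$, the basis of the cocharacter lattice, the lift, or the extension. In particular, its image in $\sS_{g,n}/\cP_{g,n}$ does not depend on these choices.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:B} handles the stability condition and the basis. Two extensions differ by a function that vanishes on the intersection of the $r$ loci. Choose a simplicial subdivision on which this function is strict and in which the loci are subcomplexes. Each monomial of the function is supported on a cone that lies outside one of the loci, and we assign it to the first such locus. This writes the function as a sum of $r$ functions, each vanishing on one locus, and Theorem~\ref{thm:C}(i) applies.

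Two lifts differ by an element of the ideal generated by characters. Write $a^b_i$ for the entries of $A_b$, and $\alpha^b_i$ for the values of its twist at the markings. Up to sign, a character pulls back to $\sum_{b,i}m_i^b\alpha_i^b$. Since $\sum_bm_i^ba_i^b=0$ for each $i$, this equals
\[
\sum_b\sum_im_i^b\big(a_i^b\psi_i+\alpha_i^b\big).
\]
Since $\sum_im_i^b=0$, the inner sum annihilates $\DR^\theta(A_b)$ modulo $\cJ$, by Theorem~\ref{thm:C}(ii).
\end{proof}

\end{document}
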